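\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{{\textstyle\bigwedge}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\up}{\big\uparrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

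\title{Tensor products of plethysms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a general linear, symplectic or odd orthogonal group of large rank. Let $V_1,\dots,V_r$ be $G$-modules, not necessarily irreducible, and let $\Sc_{\lambda_1},\dots,\Sc_{\lambda_r}$ be Schur functors of degree at least two. We prove that $\Sc_{\lambda_1}V_1\otimes\cdots\otimes\Sc_{\lambda_r}V_r$ determines the pairs $(\lambda_i,V_i)$, up to order and three classical identities. As a consequence, we decide when two expressions built from tensor products and Schur functors define isomorphic functors. This extends a theorem of Bowman and Paget on plethysms and, in large rank, a theorem of Rajan on tensor products.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a complex classical group with natural module $E$. New $G$-modules are made from old ones by taking tensor products and by applying Schur functors $\Sc_\lambda$, and one may ask how much of such a construction can be recovered from its result. For tensor products the answer is due to Rajan \cite{Ra}: a tensor product of non-trivial irreducible modules for a simple Lie algebra determines its factors up to order. This was extended to Kac--Moody algebras in \cite{VV}. A counterpart for symmetric functions is the irreducibility of Schur functions, which was proved for all connected skew shapes in \cite{RSW}.

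More recently, Bowman and Paget \cite{BP} treated the composition, or \emph{plethysm}, of two Schur functors. They showed that $\Sc_\lambda\Sc_\mu$ determines $\lambda$ and $\mu$, apart from trivial cases and a few coincidences caused by the isomorphisms
\begin{equation}\label{eq:id12}
\Sc_{(3,1)}W\cong\Alt^2\Sym^2W\qquad\text{and}\qquad \Sc_{(2,1^2)}W\cong\Alt^2\Alt^2W .
\end{equation}
In both theorems the modules being combined are irreducible. Since the modules produced are almost never irreducible, neither theorem applies once the two operations are mixed. A new coincidence then appears, namely
\begin{equation}\label{eq:id3}
\Alt^2(W\otimes W)\cong\big(\Sym^2W\otimes\Alt^2W\big)^{\oplus 2}.
\end{equation}
Are there any others? To our knowledge this was not known even for a tensor product of two plethysms of Schur functors. Our main result shows that there are none, for any number of factors and for arbitrary modules, provided that the rank of $G$ is at least the degree of each individual factor.

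All our modules are finite-dimensional, and they are polynomial if $G=\GL_n(\C)$. The \emph{degree} $\deg V$ is the least $d\ge0$ such that each irreducible constituent of $V$ occurs in $E^{\otimes j}$ for some $j\le d$. We call a pair $(\lambda,V)$ \emph{reduced} if $|\lambda|\ge2$, $\deg V\ge1$, $\lambda\notin\{(3,1),(2,1^2)\}$ and, when $\lambda=(1^2)$, the module $V$ is not of the form $W\otimes W$. Thus a reduced pair is one which cannot be rewritten using \eqref{eq:id12} or \eqref{eq:id3}.

\begin{theoremA}\label{thm:A}
Let $G$ be $\GL_n(\C)$, $\Sp_{2n}(\C)$ or $\SO_{2n+1}(\C)$. Let $(\lambda_1,V_1),\dots,(\lambda_r,V_r)$ and $(\mu_1,W_1),\dots,(\mu_s,W_s)$ be reduced pairs such that $|\lambda_i|\deg V_i\le n$ and $|\mu_j|\deg W_j\le n$ for all $i$ and $j$. Let $a,b\ge0$ and $m,m'\ge1$ be integers. Then
\[
\Big(E^{\otimes a}\otimes\bigotimes_{i=1}^r\Sc_{\lambda_i}V_i\Big)^{\oplus m}\cong
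\Big(E^{\otimes b}\otimes\bigotimes_{j=1}^s\Sc_{\mu_j}W_j\Big)^{\oplus m'}
\]
if, and only if, $a=b$, $m=m'$, $r=s$ and, after reordering, $\lambda_i=\mu_i$ and $V_i\cong W_i$ for all $i$.
\end{theoremA}

Rajan's theorem holds in every rank, but here some restriction on the rank is necessary (see Example~\ref{ex:rank}), and we do not treat small ranks. Since the modules $V_i$ are arbitrary, Theorem~\ref{thm:A} can be iterated. By an \emph{expression} we mean a formula obtained from variables $X_1,X_2,\dots$ by forming tensor products, multiples $F^{\oplus m}$ with $m\ge1$, and terms $\Sc_\lambda F$ with $\lambda$ non-empty. The \emph{trivial rules} are the associativity and commutativity of $\otimes$, together with $\Sc_{(1)}F=F=F^{\oplus1}$, $(F^{\oplus m})^{\oplus m'}=F^{\oplus mm'}$ and $F^{\oplus m}\otimes F'=(F\otimes F')^{\oplus m}$.

\begin{corollaryA}\label{cor:B}
Two expressions define isomorphic functors of finite-dimensional complex vector spaces if, and only if, one can be transformed into the other using \eqref{eq:id12}, \eqref{eq:id3} and the trivial rules.
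\end{corollaryA}

For symmetric groups, tensor products and plethysms correspond to induction from direct products and from wreath products. Corollary~\ref{cor:B} therefore decides when irreducible characters of two iterated direct and wreath products of symmetric groups induce to the same character. For trivial characters the outcome is particularly simple.

\begin{corollaryA}\label{cor:C}
Let $H,H'\le\fS_n$ be the automorphism groups of two forests on $\{1,\dots,n\}$. Then $1_H\up^{\fS_n}=1_{H'}\up^{\fS_n}$ if, and only if, $H$ and $H'$ are conjugate in $\fS_n$.
\end{corollaryA}

We never decompose a plethysm into irreducible constituents. Instead we expand it in power sums, which amounts to recording the values of an induced character on all cycle types. We then study how the resulting polynomial depends on the variable for fixed points and on the variable for the longest cycle. These two variables turn out to be separated, and this gives control over the factors of the polynomial. The main step is the following statement, which may be useful elsewhere.

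\begin{theoremA}\label{thm:D}
Let $\lambda$ be a partition with $|\lambda|\ge3$, other than $(2,1)$, $(3,1)$ and $(2,1^2)$. Let $f$ be a non-constant Schur-positive symmetric function. Then the plethysm $s_\lambda[f]$ is irreducible in the ring of symmetric functions over $\C$.
\end{theoremA}

Our tools come from the theory of polynomials with separated variables, for which we refer to \cite{S}. Lemma~\ref{lem:onevar}(ii) goes back to Fried and MacRae \cite{FM}. The use of a third variable to force irreducibility is in the spirit of the Ehrenfeucht--Pe{\l}czy\'nski theorem on $f(x)+g(y)+h(z)$, and Lemma~\ref{lem:root} adapts a classical comparison of coefficients due to Ritt and Levi (see \cite[\S2]{ZM}).

\subsection{Structure of the article}
In Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:A} and its corollaries from Theorem~\ref{thm:indep}, which says that plethysms are multiplicatively independent. Section~\ref{sec:prelim} collects the properties of plethysm and of Schur functions that we need. In Section~\ref{sec:factors}, which contains most of the work, we prove Theorem~\ref{thm:D} and analyse the partitions it omits. In Section~\ref{sec:final} we show that an irreducible plethysm $s_\lambda[f]$ of this kind determines $\lambda$ and $f$, and we complete the proof of Theorem~\ref{thm:indep}. Appendix~\ref{sec:appendix} contains examples, which are not used in the proofs.

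\section{Reduction to symmetric functions}\label{sec:reduction}

Our reference for symmetric functions is \cite{M}. Let $\Lambda=\C[p_1,p_2,\dots]$, where the power sum $p_k$ has degree $k$. Let $\sigma_k$ be the $\C$-algebra endomorphism of $\Lambda$ given by $p_j\mapsto p_{kj}$. The plethysm $F[f]$ is obtained from $F$ by substituting $\sigma_kf$ for $p_k$, for every $k$. Throughout, we put
\[ x=p_1\qquad\text{and}\qquad K=\C(p_2,p_3,\dots), \]
and we fix an algebraic closure $\Kb$ of $K$. We often regard $f\in\Lambda$ as an element of $K[x]$. Its degree in $x$ is written $d(f)$, and its derivative with respect to $x$ is written $f'$. Roots, critical values and leading coefficients refer to the variable $x$ unless we say otherwise.

\begin{definition}
An element $f\in\Lambda$ is \emph{regular} if $d(f)\ge1$ and its leading coefficient lies in $\C$. It is \emph{positive} if, in addition, this coefficient is a positive real number.
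\end{definition}

The coefficient of $p_1^{|\lambda|}$ in $s_\lambda$ is positive. Hence a non-constant symmetric function is positive whenever its component of highest degree is Schur-positive.

\begin{theorem}\label{thm:indep}
Let $(\lambda_1,f_1),\dots,(\lambda_r,f_r)$ be distinct pairs such that $f_i$ is positive, $|\lambda_i|\ge2$ and $\lambda_i\notin\{(3,1),(2,1^2)\}$ for all $i$. Suppose that no two of them have the form $((2),f)$ and $((1^2),f^2)$. If $e_0,\dots,e_r$ are integers such that
\[ p_1^{e_0}\prod_{i=1}^rs_{\lambda_i}[f_i]^{e_i}\in\C, \]
then $e_0=e_1=\dots=e_r=0$.
\end{theorem}

\noindent The proof is completed in Section~\ref{sec:final}. We first derive its consequences.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Only one direction needs proof. Let $\pi$ be the homomorphism which sends $p_k$ to the class function $g\mapsto\operatorname{tr}_E(g^k)$ on $G$. It is injective on $\C[p_1,\dots,p_n]$. Indeed, on a maximal torus with coordinates $z_1,\dots,z_n$, the functions $\pi(p_1),\dots,\pi(p_n)$ generate the same algebra as the first $n$ power sums in the $z_i$ (for $\GL_n$) or in the $z_i+z_i^{-1}$ (otherwise).

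An irreducible module of degree $d\le n$ has a partition $\nu$ of $d$ as its highest weight. Its character is the image under $\pi$ of $s_\nu$ plus terms of lower degree; see \cite{KT} for the symplectic and orthogonal groups. Thus a module $V$ with $1\le\deg V\le n$ has character $\pi(f_V)$ for a unique $f_V$ of degree $\deg V$, and $f_V$ is positive. Since $\pi(\sigma_kf)(g)=\pi(f)(g^k)$, the character of $\Sc_\lambda V$ is $\pi(s_\lambda[f_V])$.

By the hypothesis on degrees, all of the $s_{\lambda_i}[f_{V_i}]$ and $s_{\mu_j}[f_{W_j}]$ lie in $\C[p_1,\dots,p_n]$. An isomorphism as in the statement therefore gives
\[ m\,p_1^a\prod_is_{\lambda_i}[f_{V_i}]=m'p_1^b\prod_js_{\mu_j}[f_{W_j}]. \]
Now $f_V=f_W$ implies $V\cong W$, and $f_V=f_W^2$ implies $V\cong W\otimes W$. As the pairs are reduced, the result follows from Theorem~\ref{thm:indep} after collecting equal pairs.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
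We define \emph{normal forms} recursively as the expressions
\[ \big(X_{i_1}\otimes\cdots\otimes X_{i_a}\otimes\Sc_{\lambda_1}F_1\otimes\cdots\otimes\Sc_{\lambda_r}F_r\big)^{\oplus m},\qquad a+r\ge1, \]
taken modulo the trivial rules, where each $F_i$ is a normal form, $|\lambda_i|\ge2$, $\lambda_i\notin\{(3,1),(2,1^2)\}$, and $F_i$ is not the tensor square of a normal form when $\lambda_i=(1^2)$. A tensor product of normal forms is a normal form. By induction on the degree, every expression can be brought to a normal form by applying \eqref{eq:id12} and \eqref{eq:id3} from left to right. It remains to show that two normal forms which define isomorphic functors are equal.

Suppose first that there is one variable $X$. An expression then has a positive homogeneous character in $\Lambda$, and we show by induction on the degree that a normal form is determined by its character. The inner expressions $F_i$ of two normal forms with the same character have smaller degree. By induction, two of them have equal characters only if they are equal, and the character of $F_i$ is the square of that of $F_j$ only if $F_i=F_j\otimes F_j$. Hence Theorem~\ref{thm:indep} applies and shows that the two normal forms coincide.

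In general, we substitute $\Sc_{(n_i)}X$ for $X_i$, where the $n_i\ge2$ are distinct and exceed the size of every partition in the two normal forms. This gives normal forms in one variable, from which the original ones can be read off.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
To an expression in $X$ which involves only tensor products and symmetric powers we attach a permutation group: $X$ gives the trivial group on one point, $\otimes$ gives the direct product acting on the disjoint union, and $\Sc_{(m)}$ gives the wreath product with $\fS_m$. Up to permutation isomorphism, the group is unaffected by the trivial rules. Its cycle index is the character of the expression \cite{P}.

The automorphism group of a rooted tree arises in this way, from $X\otimes\bigotimes_B\Sc_{(m_B)}F_B$, where $B$ runs over the types of branch at the root, $m_B$ is the multiplicity of $B$, and $F_B$ is an expression for $\Aut(B)$. Rooting each component at its central vertex or edge, we see that the same holds for any forest. Such expressions are normal forms. If $1_H\up^{\fS_n}=1_{H'}\up^{\fS_n}$, then $H$ and $H'$ have the same cycle index, hence the same normal form, and so they are conjugate. The converse is clear.
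\end{proof}

\section{Plethysm and the structure of Schur functions}\label{sec:prelim}

\subsection{Regular functions}
For non-constant $f\in\Lambda$, let $I(f)$ be the set of those $j$ for which $p_j$ occurs in $f$, and let $t(f)=\max I(f)$. Every non-constant factor of a regular function is regular. If $F$ and $f$ are regular then so is $F[f]$, and $d(F[f])=d(F)d(f)$.

When a regular $f$ has been fixed, we write $y_k=\sigma_kf$, and we let $L$ be the algebraic closure of $\C(y_2,y_3,\dots)$ in $\Kb$. For a polynomial or rational function $F$ in the power sums we put
\[ \widetilde F(Y)=F(Y,y_2,y_3,\dots),\qquad\text{so that}\qquad F[f]=\widetilde F(f). \]
The coefficients of $\widetilde F$ do not involve $x$. By part (i) of the next lemma, passing from $F$ to $\widetilde F$ merely renames the variables.

\begin{lemma}\label{lem:basic}
Let $f$ be regular.
\begin{itemize}
\item[(i)] The elements $y_2,y_3,\dots$ are algebraically independent over $\C(p_1,\dots,p_{t(f)})$. In particular the map $F\mapsto F[f]$ is injective, and any critical value of $f$ which lies in $L$ lies in $\C$.
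\item[(ii)] For each $N$, the elements $y_2,\dots,y_{N-1}$ are algebraically independent over $\C(p_j:j\ge N)$.
\item[(iii)] If $\nu:(\Q_{>0},\times)\to(\mathbb R,+)$ is a homomorphism and $F\in\Lambda$ is non-constant, then
\[ \max\nu\big(I(F[f])\big)=\max\nu\big(I(F)\big)+\max\nu\big(I(f)\big). \]
In particular, $t(F[f])=t(F)t(f)$.
\item[(iv)] Let $Q\in\Lambda$ be irreducible, homogeneous and regular, with $Q\notin\C p_1$. Then all roots of $Q[f]$ are simple. If $Q$ does not divide $F\in\Lambda$, then none of them is a root of $F[f]$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The variable $p_{kt(f)}$ occurs in $y_k$ but not in $y_1,\dots,y_{k-1}$. This gives the independence. The last assertion follows because the critical values of $f$ are algebraic over $\C(p_2,\dots,p_{t(f)})$.

(ii) The variable $p_k$ occurs in $y_k$ but not in $y_{k+1},y_{k+2},\dots$.

(iii) Order the positive integers $k$ lexicographically by $(\nu(k),k)$. This total order is compatible with multiplication. Let $k$ and $j$ be the greatest elements of $I(F)$ and $I(f)$. No element of $I(F[f])$ is greater than $kj$, and $y_k$ is the only $y_i$ with $i\in I(F)$ which involves $p_{kj}$. Hence
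\begin{equation}\label{eq:chain}
\frac{\partial F[f]}{\partial p_{kj}}=\frac{\partial F}{\partial p_k}[f]\cdot\sigma_k\Big(\frac{\partial f}{\partial p_j}\Big)\ne0 .
\end{equation}
For the last assertion, take $\nu=\log$.

(iv) The roots of $\widetilde Q$ are simple, lie in $L$ and are not roots of $\widetilde F$. A root $v\in\C$ would make $p_1-v$ a factor of $Q$, which is impossible. So by (i), no root of $\widetilde Q$ is a critical value of $f$.
\end{proof}

\subsection{Schur functions as polynomials in the power sums}
Let $\lambda$ be a partition with $|\lambda|\ge2$. We write $N=N(\lambda)$ for its largest hook length, and $\lambda^\circ$ for the partition left after deleting its first row and column. By the Murnaghan--Nakayama rule, $k\,\partial s_\lambda/\partial p_k$ is a signed sum of distinct Schur functions, one for each hook of length $k$. It follows that $I(s_\lambda)$ is the set of hook lengths of $\lambda$, and that
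\begin{equation}\label{eq:AB}
s_\lambda=A_\lambda\,p_N+B_\lambda,\qquad A_\lambda=\pm\tfrac1Ns_{\lambda^\circ},\qquad A_\lambda,B_\lambda\in\Q[p_1,\dots,p_{N-1}].
\end{equation}
Here $B_\lambda$ is regular, with $d(B_\lambda)=|\lambda|$. By \cite[\S6]{RSW}, the Schur function of a connected skew shape is irreducible in $\mathbb Z[h_1,h_2,\dots]$, and hence in $\Q[p_1,p_2,\dots]$. Therefore $A_\lambda$ and $B_\lambda$ are coprime, and so $s_\lambda$ is irreducible in $\Lambda$. We put $R_\lambda=-B_\lambda/A_\lambda$.

The automorphism $\iota$ of $\Lambda$ given by $p_k\mapsto-p_k$ sends $s_\lambda$ to $\pm s_{\lambda'}$, where $\lambda'$ is the conjugate partition. For a hook $\lambda=(a+1,1^b)$, the branching rule and Pieri's rule give
\begin{equation}\label{eq:hook}
\partial s_\lambda/\partial p_1=h_ae_b .
\end{equation}

\begin{definition}
The partitions $(2)$, $(1^2)$, $(2,1)$, $(3,1)$ and $(2,1^2)$ are \emph{exceptional}. All other partitions of size at least $2$ are \emph{ordinary}.
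\end{definition}

\begin{lemma}\label{lem:third}
Let $\lambda$ be ordinary. Then there are a hook length $k$ of $\lambda$ and a homomorphism $\nu:\Q_{>0}\to\mathbb R$ such that $\nu(N)=0<\nu(k)$.
\end{lemma}

\begin{proof}
We need a hook length $k>1$ which is multiplicatively independent of $N$. We have $N\ge3$. The ordinary partitions with $N=3$ are $(3)$, $(1^3)$ and $(2^2)$, and we take $k=2$. Those with $N=4$ are $(4)$, $(3,2)$, $(3^2)$ and their conjugates, and we take $k=3$.

Let $N\ge5$. The boundary of $\lambda$ is a path with steps numbered $0,\dots,N$, of which the first is horizontal and the last is vertical. Hooks of length $k$ correspond to a horizontal step followed, $k$ places later, by a vertical one. Looking at step $j$, we see that $j$ or $N-j$ is a hook length whenever $0<j<N$. If the lemma fails, then all hook lengths are powers of one integer, so none lies strictly between $N/2$ and $N$. Then every $j<N/2$ is a hook length. Taking $j=2$ shows that $N$ is a power of $2$. Thus $N\ge8$, and $j=3$ gives a contradiction.
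\end{proof}

\begin{lemma}\label{lem:R}
Let $\lambda$ be ordinary, with $|\lambda^\circ|\le1$.
\begin{itemize}
\item[(i)] For each $\ell\ge2$, some irreducible factor $Q\notin\C p_1$ of $B_\lambda$ has multiplicity not divisible by $\ell$.
\item[(ii)] No non-zero complex number is a critical value of $R_\lambda\in K(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\lambda=(2^2)$ then $B_\lambda=(p_1^4+3p_2^2)/12$, and the claim is clear. Otherwise, after applying $\iota$ if necessary, $\lambda$ has at least three rows. Then $s_\lambda$ vanishes in two variables $z_1,z_2$, so $B_\lambda$ specialises to a non-zero scalar multiple of $(z_1+z_2)^{|\lambda^\circ|}(z_1^N+z_2^N)$. This has a simple factor other than $z_1+z_2$. Hence $B_\lambda$ is not of the form $p_1^jC^\ell$ with $C\in\Lambda$.

(ii) If $\beta\in\C^\times$ is a critical value, then $B_\lambda+\beta A_\lambda$ has a repeated irreducible factor $Q$. Applying the derivation $\sum_kkp_k\,\partial/\partial p_k$, we find that $Q$ also divides $|\lambda|B_\lambda+(|\lambda|-N)\beta A_\lambda$. So $Q$ divides both $A_\lambda$ and $B_\lambda$, a contradiction.
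\end{proof}

\subsection{Polynomials with separated variables}
We use L\"uroth's theorem in the following form (see \cite[\S\S1.1--1.2]{S}). A subfield of $\Bbbk(z_1,\dots,z_m)$ which contains $\Bbbk$ and has transcendence degree $1$ over $\Bbbk$ is generated by a single element. If it contains a non-constant polynomial, then it is generated by a polynomial.

\begin{lemma}\label{lem:onevar}
Let $\Bbbk$ be a field of characteristic zero.
\begin{itemize}
\item[(i)] If $g\in\Bbbk[x]$ is non-constant, then there is at most one $\alpha\in\overline{\Bbbk}$ for which $g-\alpha$ has no simple root.
\item[(ii)] Let $U_1,U_2\in\Bbbk[x]$ and $V_1,V_2\in\Bbbk[w]$ be non-constant. If $U_1-V_1$ and $U_2-V_2$ have a common irreducible factor in $\Bbbk[x,w]$, then there are $g\in\Bbbk[x]$, $g^*\in\Bbbk[w]$ and $\Theta_1,\Theta_2\in\Bbbk[T]$ such that $U_i=\Theta_i(g)$ and $V_i=\Theta_i(g^*)$ for $i=1,2$.
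\end{itemize}
\end{lemma}

\begin{proof}
(i) Each such $\alpha$ accounts for at least $\frac12\deg g$ of the $\deg g-1$ roots of $g'$.

(ii) The common factor involves both variables, so $x$ and $w$ remain transcendental in the function field of the curve which it defines. In that field $U_i(x)=V_i(w)$. By L\"uroth's theorem, $\Bbbk(x)\cap\Bbbk(w)=\Bbbk(g(x))$ for a polynomial $g$. Hence $U_i=\Theta_i(g)$ for rational functions $\Theta_i$, and these are polynomials because the $U_i$ have no finite poles. The element $g(x)\in\Bbbk(w)$ is integral over $\Bbbk[V_1(w)]$, so it equals $g^*(w)$ for a polynomial $g^*$. It follows that $V_i=\Theta_i(g^*)$.
\end{proof}

\section{Irreducible factors of plethysms}\label{sec:factors}

In this section we show that $s_\lambda[f]$ is irreducible when $\lambda$ is ordinary. When $\lambda$ is exceptional, $s_\lambda[f]$ splits into certain binomials. We shall not need to know whether these are irreducible: it is enough that they are coprime to one another and to the plethysms of the first kind.

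\subsection{Ordinary partitions}
The following result contains Theorem~\ref{thm:D}.

\begin{theorem}\label{thm:irr}
Let $\lambda$ be ordinary and let $f$ be regular. Then $s_\lambda[f]$ is irreducible in $\Lambda$.
\end{theorem}

\begin{proof}
Write $A=A_\lambda$, $B=B_\lambda$, $R=R_\lambda$ and $I=I(f)$. Let $M=Nt(f)$ and $w=p_M$. Let $\Bbbk$ be the algebraic closure in $\Kb$ of $\C(p_i:i\in NI,\ i<M)$, and let
\[ \Omega=\Bbbk(p_i:i<M,\ i\notin NI). \]
This is a rational function field over $\Bbbk$, and it is contained in $\Kb(x)$. We have $y_N=P(w)$ for a non-constant $P\in\Bbbk[w]$, while $H:=R[f]$ lies in $\Omega$. By \eqref{eq:AB},
\begin{equation}\label{eq:sep}
s_\lambda[f]=A[f]\,P(w)+B[f]=A[f]\,\big(P(w)-H\big).
\end{equation}

Suppose that $s_\lambda[f]$ is reducible. Its non-constant factors are regular. One which did not involve $w$ would divide all coefficients of $s_\lambda[f]$ with respect to $w$, and hence would divide both $A[f]$ and $B[f]$ in $K[x]$. This is impossible, since $\widetilde A$ and $\widetilde B$ are coprime. Thus $P(w)-H$ is reducible in $\Omega[w]$.

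If $|\lambda^\circ|\ge2$, then $H$ has a simple pole by Lemma~\ref{lem:basic}(iv), applied with $Q=A$. For any extension of the corresponding valuation of $\Kb(x)$, each solution $w$ of $P(w)=H$ has valuation $-1/\deg P$. So $P(w)-H$ is irreducible over $\Kb(x)$, a contradiction. From now on, therefore, $|\lambda^\circ|\le1$, and $A[f]$ is a scalar multiple of $1$ or of $f$.

As $H$ is transcendental over $\Bbbk$, the polynomial $P(w)-H$ is irreducible over $\Bbbk(H)$. The coefficients of its monic factors in $\Omega[w]$ thus generate a proper finite extension of $\Bbbk(H)$ inside $\Omega$. By L\"uroth's theorem,
\[ H=\psi(H_0)\qquad\text{for some }H_0\in\Omega\text{ and }\psi\in\Bbbk(T)\text{ of degree }\ell\ge2 . \]
We view $H$ and $H_0$ as rational functions of $x$ over $\Kb$. Since $H(\infty)=\infty$, the point $H_0(\infty)$ is a pole of $\psi$, and so it is defined over $\Bbbk$. After a M\"obius transformation over $\Bbbk$, we may assume that $H_0(\infty)=\infty=\psi(\infty)$. The leading coefficient of $H$ at infinity lies in $\C$, so that of $H_0$ lies in $\Bbbk$.

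\smallskip
\noindent\emph{Case 1: $\psi$ has no critical value other than $0$ and $\infty$.} By the Riemann--Hurwitz formula, $\psi=c(T-a)^\ell$ for some $a,c\in\Bbbk$. Then every zero of $H$ has order divisible by $\ell$. This contradicts Lemmas~\ref{lem:R}(i) and~\ref{lem:basic}(iv).

\smallskip
\noindent\emph{Case 2: $\psi$ has a critical point $a\in\Bbbk$ with $\beta=\psi(a)\in\Bbbk^\times$.} Let $\xi$ be a zero of $H_0-a$. Then $H(\xi)=\beta$ and
\[ 0=H'(\xi)=\widetilde R'(f(\xi))\,f'(\xi). \]
Suppose that $\widetilde R'(f(\xi))=0$. Then $\beta$ is a critical value of $\widetilde R$, so it is algebraic over $\C(y_2,\dots,y_{N-1})$. It also lies in $\Bbbk$, so $\beta\in\C$ by Lemma~\ref{lem:basic}(ii). This contradicts Lemma~\ref{lem:R}(ii).

Hence every zero of $H_0-a$ is a root of $f'$. Every finite pole of $H_0-a$ is a pole of $H$, and so is a root of $f$. It follows that the coefficients of $H_0$, and therefore those of $H$, are algebraic over $\C(p_i:1<i\in I\cup NI)$. By \eqref{eq:sep}, this gives
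\[ I(s_\lambda[f])\subseteq I\cup NI . \]
However, if $\nu$ is as in Lemma~\ref{lem:third}, then Lemma~\ref{lem:basic}(iii) shows that
\[ \max\nu\big(I(s_\lambda[f])\big)>\max\nu(I)=\max\nu(NI). \]
This final contradiction proves the theorem.
\end{proof}

\subsection{Exceptional partitions}

\begin{definition}
A regular function $u$ is \emph{primitive} if it has leading coefficient $1$ and is not a proper power in $\Lambda$. A \emph{binomial} is a regular function of the form
\[ \Phi_{q,u,\gamma}=u^q-\gamma\,\sigma_qu,\qquad\text{where }q\in\{2,3\},\ u\text{ is primitive and }\gamma\in\C^\times. \]
\end{definition}

Every regular function can be written uniquely as $f=cu^n$, with $c\in\C^\times$, $n\ge1$ and $u$ primitive. Recall that
\[ s_{(2)}=\tfrac12(p_1^2+p_2),\qquad s_{(1^2)}=\tfrac12(p_1^2-p_2),\qquad s_{(2,1)}=\tfrac13(p_1^3-p_3). \]
Let $\lambda$ be one of these three partitions and let $q=|\lambda|$. Put $\varepsilon=-1$ if $\lambda=(2)$, and $\varepsilon=1$ otherwise. Then
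\begin{equation}\label{eq:split}
s_\lambda[cu^n]=\frac{c^q}{q}\prod_{\gamma^n=\varepsilon c^{1-q}}\Phi_{q,u,\gamma}.
\end{equation}
For the other two exceptional partitions, \eqref{eq:id12} gives
\begin{equation}\label{eq:31}
s_{(3,1)}[f]=s_{(1^2)}\big[s_{(2)}[f]\big]\qquad\text{and}\qquad s_{(2,1^2)}[f]=s_{(1^2)}\big[s_{(1^2)}[f]\big].
\end{equation}
So for every exceptional $\lambda$, the plethysm $s_\lambda[f]$ is a scalar multiple of a product of binomials.

\begin{lemma}\label{lem:binom}
Let $\Phi=\Phi_{q,u,\gamma}$ be a binomial. Put $M=qt(u)$, $w=p_M$ and $\Bbbk=\C(p_2,\dots,p_{M-1})$.
\begin{itemize}
\item[(i)] Let $v$ be an extension to $\Kb$ of the valuation $-\deg_w$ of $K$. Then $v(\xi)<0$ for every root $\xi$ of $\Phi$. In particular, $t(Q)=M$ for every non-constant factor $Q$ of $\Phi$.
\item[(ii)] Suppose that $u^q=\Theta(g)$ and $\gamma\sigma_qu=\Theta(g^*)$, where $\Theta\in\Bbbk[T]$, $g\in\Bbbk[x]$ and $g^*\in\Bbbk[w]$. Then $\Theta$ has a root $\alpha$ such that every root of $g-\alpha$ has multiplicity divisible by $q$.
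\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $qv(u(\xi))=v(\sigma_qu)<0$. The coefficients of $u$ do not involve $w$, so $v(\xi)<0$. On the other hand, the roots of a regular function not involving $w$ have non-negative valuation.

(ii) Any root $\alpha$ of $\Theta$ whose multiplicity is prime to $q$ has the required property. If there is no such root, then $\Theta=\kappa\Theta_0^q$ with $\kappa\in\Bbbk$ and $\Theta_0\in\Bbbk[T]$. The equation $u^q=\kappa\Theta_0(g)^q$ shows that $\kappa$ is a $q$-th power in $\Bbbk$. But then $\sigma_qu$ is a $q$-th power in $K$, whereas $u$ is primitive.
\end{proof}

\begin{proposition}\label{prop:coprime}
Binomials $\Phi_{q_1,u_1,\gamma_1}$ and $\Phi_{q_2,u_2,\gamma_2}$ with $(q_1,u_1,\gamma_1)\ne(q_2,u_2,\gamma_2)$ are coprime.
\end{proposition}

\begin{proof}
Suppose that they have a common irreducible factor $Q$. By Lemma~\ref{lem:binom}(i), they give rise to the same $M$, $w$ and $\Bbbk$.

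Suppose first that $q_1=2$ and $q_2=3$. Apply Lemma~\ref{lem:onevar}(ii) with $U_i=u_i^{q_i}$ and $V_i=\gamma_i\sigma_{q_i}u_i$. Lemma~\ref{lem:binom}(ii) provides roots $\alpha_i$ of $\Theta_i$ such that $g-\alpha_i$ has no simple root. By Lemma~\ref{lem:onevar}(i), $\alpha_1=\alpha_2$. Hence $g^*-\alpha_1$ divides both $\sigma_2u_1$ and $\sigma_3u_2$ in $\overline{\Bbbk}[w]$, and so these have a common irreducible factor in $\Lambda$. Every irreducible factor of $\sigma_2u_1$ is the image under $\sigma_2$ of a regular function, and so involves $p_2$. Since $\sigma_3u_2$ does not involve $p_2$, this is a contradiction.

Thus $q_1=q_2=q$. If $u_1=u_2$ then $Q$ divides $(\gamma_1-\gamma_2)\sigma_qu_1$, which is absurd because $Q$ involves $x$. So $u_1\ne u_2$. As both are primitive, we may write
\[ u_1^{d(u_2)}\big/u_2^{d(u_1)}=h^n, \]
where $n\ge1$ and $h$ is not a proper power in the field of fractions of $\Lambda$. Moreover, we may take $h$ to be a quotient of two regular functions which have leading coefficient $1$, have the same degree in $x$, and do not involve $w$. Lemma~\ref{lem:binom}(i) then gives
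\begin{equation}\label{eq:near1}
v\big(h(\xi)-1\big)>0\qquad\text{for every root }\xi\text{ of }Q.
\end{equation}
Fix such a root $\xi$. The equations $u_i(\xi)^q=\gamma_i\sigma_qu_i$ imply that $h(\xi)^q=c\,\sigma_qh$ for some $c\in\C^\times$. Since $q$ is prime and $c\,\sigma_qh$ is not a $q$-th power in $K$, some $K$-automorphism of $\Kb$ sends $h(\xi)$ to $\zeta h(\xi)$, where $\zeta\ne1$ is a $q$-th root of unity. This automorphism sends $\xi$ to another root of $Q$. Applying \eqref{eq:near1} to both roots gives $v(\zeta-1)>0$, which is false.
\end{proof}

To compare binomials with the plethysms of Theorem~\ref{thm:irr}, we need one fact about hooks.

\begin{lemma}\label{lem:hookpower}
Let $\lambda=(a+1,1^b)$ be ordinary, let $f$ be regular, let $q\in\{2,3\}$ and let $\beta\in\Kb$. Then $s_\lambda[f]-\beta$ has a root whose multiplicity is not divisible by $q$.
\end{lemma}

\begin{proof}
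Suppose not. Each of $h_a$ and $e_b$ is irreducible or equal to $1$, and they are not proportional. By \eqref{eq:hook}, the roots of $\widetilde s_\lambda-\beta$ therefore have multiplicity at most $2$. If $\theta$ is one of these roots and its multiplicity is not divisible by $q$, then $f-\theta$ has no simple root. By Lemma~\ref{lem:onevar}(i) there is at most one such $\theta$. Since $|\lambda|\ge3$, we must have $q=2$ and
\begin{equation}\label{eq:square}
\widetilde s_\lambda(Y)-\beta=c\,(Y-\theta)^\delta\,C(Y)^2,
\end{equation}
where $c\in\C^\times$, $\delta\in\{0,1\}$ and $C$ is monic and non-constant. Here $C$ divides $\widetilde h_a\widetilde e_b$, so its roots lie in $L$, and hence $\beta\in L$. If $\delta=1$, then $\theta\in L$ is a critical value of $f$, so $\theta\in\C$ by Lemma~\ref{lem:basic}(i).

Comparing the coefficients of the highest powers of $Y$ in \eqref{eq:square} now shows that $C$ has coefficients in $\C(y_2,y_3,\dots)$. Since $\deg C=(a+b+1-\delta)/2<a+b$, it is proportional to $\widetilde h_a$ or to $\widetilde e_b$. The two cases are symmetric, so assume the former. Then $a=b+1-\delta$, and we differentiate \eqref{eq:square}.

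If $\delta=0$, we find that $e_b$ is proportional to $h_b$. So $b\le1$ and $\lambda$ is $(2)$ or $(3,1)$, which is not the case. If $\delta=1$, then $a=b\ge2$ and $e_a$ is proportional to $h_a+2(p_1-\theta)h_{a-1}$. The ratio of the coefficients of $p_1^a$ and $p_a$ is $\pm1/(a-1)!$ in the first of these and $(2a+1)/(a-1)!$ in the second. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:mixed}
Let $\lambda$ be ordinary and let $f$ be regular. Then $s_\lambda[f]$ is coprime to every binomial, and hence to $s_\mu[g]$ whenever $\mu$ is exceptional and $g$ is regular.
\end{proposition}

\begin{proof}
Otherwise, by Theorem~\ref{thm:irr}, $s_\lambda[f]$ divides some $\Phi=\Phi_{q,u,\gamma}$. With the notation of Lemma~\ref{lem:binom}, we have $Nt(f)=M$. The leading coefficient of $\Phi$ with respect to $w$ does not involve $x$, while that of $s_\lambda[f]$ is divisible by $A_\lambda[f]$. So $A_\lambda$ is constant and $\lambda$ is a hook.

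We apply Lemma~\ref{lem:onevar}(ii) with
\[ U_1=B_\lambda[f],\qquad V_1=-A_\lambda\sigma_Nf,\qquad U_2=u^q,\qquad V_2=\gamma\sigma_qu, \]
and obtain $g$, $g^*$, $\Theta_1$ and $\Theta_2$ as in that lemma. The polynomial $s_\lambda[f]=\Theta_1(g)-\Theta_1(g^*)$ is irreducible in $\Bbbk[x,w]$ and divisible by $g-g^*$, so $\Theta_1$ has degree $1$. For $\alpha$ as in Lemma~\ref{lem:binom}(ii), it follows that $g-\alpha$ is a $\Bbbk$-multiple of $s_\lambda[f]-\beta$ for some $\beta\in\Kb$. This contradicts Lemma~\ref{lem:hookpower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:indep}}\label{sec:final}

It remains to decide when two of the irreducible polynomials of Theorem~\ref{thm:irr} are proportional. We first show that one of the inner degrees divides the other. This allows us to cancel an inner function, which leaves an equation expressing a single Schur function as a plethysm. That equation is then ruled out by restricting to a suitable number of variables.

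\begin{lemma}\label{lem:div}
Let $\lambda$ and $\mu$ be non-empty partitions and let $f$ and $g$ be regular. If $s_\lambda[f]=c\,s_\mu[g]$ for some $c\in\C^\times$, then one of $d(f)$ and $d(g)$ divides the other.
\end{lemma}

\begin{proof}
We use induction on $|\lambda|+|\mu|$. Since $|\lambda|d(f)=|\mu|d(g)$, we may assume that $|\lambda|,|\mu|\ge2$. Put $M=N(\lambda)t(f)=N(\mu)t(g)$. Differentiating with respect to $p_M$ as in \eqref{eq:chain} gives
\begin{equation}\label{eq:top}
A_\lambda[f]\cdot\sigma_{N(\lambda)}\Big(\frac{\partial f}{\partial p_{t(f)}}\Big)=c\,A_\mu[g]\cdot\sigma_{N(\mu)}\Big(\frac{\partial g}{\partial p_{t(g)}}\Big).
\end{equation}
The last factor on each side lies in $K^\times$, while $A_\lambda[f]$ and $A_\mu[g]$ have leading coefficients in $\C$. Hence $s_{\lambda^\circ}[f]$ and $s_{\mu^\circ}[g]$ are proportional. By induction, we may assume that $\lambda$ and $\mu$ are both hooks.

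If one of them is exceptional then so is the other, by Proposition~\ref{prop:mixed}. Use \eqref{eq:31}, where necessary, to rewrite both sides with outer partitions of size $2$ or $3$. This at most doubles the inner degrees. By \eqref{eq:split} and Proposition~\ref{prop:coprime}, the new outer partitions have the same size. Therefore $d(f)/d(g)\in\{\frac12,1,2\}$.

Now let $\lambda=(a+1,1^b)$ and $\mu=(a_1+1,1^{b_1})$ be ordinary. We may assume that $|\lambda|>|\mu|\ge3$. By \eqref{eq:hook},
\begin{equation}\label{eq:deriv}
h_a[f]\,e_b[f]\,f'=c\,h_{a_1}[g]\,e_{b_1}[g]\,g'.
\end{equation}
Suppose that $\max(a,b)\ge3$. The corresponding factor $Q$ on the left is irreducible by Theorem~\ref{thm:irr}, and
\[ d(Q)\ge\tfrac12(|\lambda|-1)\,d(f)>\tfrac13|\lambda|\,d(f)\ge d(g). \]
So $Q$ divides a factor $h_j[g]$ or $e_j[g]$ on the right with $j\ge2$. Proposition~\ref{prop:mixed} shows that $j\ge3$. This factor is then irreducible, hence proportional to $Q$, and the inductive hypothesis applies.

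The only remaining case is $\lambda=(3,1^2)$, with $\mu$ a row or column of size $3$ or $4$. The right side of \eqref{eq:deriv} then has a factor $h_{|\mu|-1}[g]$ or $e_{|\mu|-1}[g]$. Its degree in $x$ is too large for it to divide $f'$, so it has an irreducible factor in common with $h_2[f]e_2[f]$. Proposition~\ref{prop:mixed} gives $|\mu|=3$, and Lemma~\ref{lem:binom}(i) then gives $2t(f)=2t(g)$. This contradicts $5t(f)=M=3t(g)$.
\end{proof}

\begin{lemma}\label{lem:root}
Let $F,G,f,g$ be regular, with $F$ and $G$ homogeneous and $d(G)\ge2$. Suppose that $F[f]=G[g]$ and that $e=d(g)/d(f)$ is an integer. Then there is a regular homogeneous $C$ of degree $e$ such that $g=C[f]$ and $F=G[C]$.
\end{lemma}

\begin{proof}
Let $m=d(G)$. After scaling $F$ and $G$, we may assume that $G$ has leading coefficient $1$. By homogeneity, $G$ has no term of degree $m-1$ in $p_1$. So $G[g]$ has an $m$-th root in $K((x^{-1}))$ of the form $g+O(x^{-1})$.

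On the other hand, $F$ has degree $em$. By the binomial series, it has $m$ distinct $m$-th roots in $\C[p_2,p_3,\dots]((p_1^{-1}))$. Each has the form $C+O(p_1^{-1})$, with $C\in\Lambda$ regular and homogeneous of degree $e$. Substituting $\sigma_kf$ for $p_k$, we obtain all $m$-th roots of $F[f]$. Hence $g-C[f]=O(x^{-1})$ for one such $C$, and so $g=C[f]$. Finally, $F=G[C]$ by the associativity of plethysm and Lemma~\ref{lem:basic}(i).
\end{proof}

\begin{lemma}\label{lem:few}
Let $C$ be regular and homogeneous of degree $e$, and let $b>e$. Then the specialisations of $\sigma_1C,\dots,\sigma_bC$ to $b$ variables $z_1,\dots,z_b$ are algebraically independent.
\end{lemma}

\begin{proof}
Write $C(z_1,\dots,z_b)=\sum_{\alpha\in S}c_\alpha z^\alpha$, with all $c_\alpha\ne0$. The only product of power sums which contributes to a squarefree monomial is $p_1^e$. So $S$ contains all vectors in $\{0,1\}^b$ with $e$ non-zero entries, and these span $\Q^b$ because $0<e<b$. We have
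\[ \det\Big(z_i\frac{\partial\,\sigma_kC}{\partial z_i}\Big)_{k,i}=b!\sum_{\alpha_1,\dots,\alpha_b\in S}c_{\alpha_1}\cdots c_{\alpha_b}\det(\alpha_1,\dots,\alpha_b)\,z^{\alpha_1+2\alpha_2+\dots+b\alpha_b}. \]
Order $\mathbb Z^b$ lexicographically. For $k=b,b-1,\dots,1$ in turn, let $\beta_k$ be the greatest element of $S$ outside the span of $\beta_{k+1},\dots,\beta_b$. Let $\alpha_1,\dots,\alpha_b\in S$ be any basis, and let $\alpha_{(1)}<\dots<\alpha_{(b)}$ be its increasing rearrangement. One of $\alpha_{(k)},\dots,\alpha_{(b)}$ lies outside that span, so $\alpha_{(k)}\le\beta_k$. Hence
\[ \textstyle\sum_kk\alpha_k\le\sum_kk\alpha_{(k)}\le\sum_kk\beta_k, \]
with equality throughout only if $\alpha_k=\beta_k$ for all $k$. The determinant is therefore non-zero, and the Jacobian criterion applies.
\end{proof}

\begin{proposition}\label{prop:equal}
Let $\lambda$ and $\mu$ be ordinary and let $f$ and $g$ be positive. If $s_\lambda[f]=c\,s_\mu[g]$ for some $c\in\C^\times$, then $\lambda=\mu$ and $f=g$.
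\end{proposition}

\begin{proof}
By Lemma~\ref{lem:div} we may assume that $e=d(g)/d(f)$ is an integer. By Lemma~\ref{lem:root}, $g=C[f]$ and $s_\lambda=c\,s_\mu[C]$ for some regular homogeneous $C$ of degree $e$.

Suppose that $e\ge2$. We apply \eqref{eq:top} to the equation $s_\lambda[p_1]=c\,s_\mu[C]$ and compare leading coefficients. This shows that $\partial C/\partial p_{t(C)}$ is constant. Hence $t(C)=e$ and $N(\lambda)=eN(\mu)$. Since $\iota(s_\mu[C])=s_\mu[\iota C]$, we may replace $\lambda$ and $C$ by $\lambda'$ and $\iota C$, at the cost of a sign. So we may assume that $\lambda$ has $b+1$ rows, where $b\ge\frac12(eN(\mu)-1)$. As $e\ge2$ and $N(\mu)\ge3$, we have $b>e$ and $b\ge N(\mu)$. By Lemma~\ref{lem:few}, $s_\mu[C]$ is non-zero in $b$ variables. But $s_\lambda$ vanishes in $b$ variables, a contradiction.

Thus $C=\tau p_1$, and $\tau>0$ because $f$ and $g$ are positive. Specialising every $p_k$ to an indeterminate $z$, the hook-content formula shows that
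\[ \prod_{(i,j)\in\lambda}(z+j-i)\qquad\text{and}\qquad\prod_{(i,j)\in\mu}(\tau z+j-i) \]
are proportional. So the multiset of contents of $\mu$ is $\tau$ times that of $\lambda$. The underlying sets are intervals of integers with at least two elements, whence $\tau=1$. A partition is determined by its multiset of contents, so $\lambda=\mu$ and $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Consider $p_1$ together with those $s_{\lambda_i}[f_i]$ for which $\lambda_i$ is ordinary. These are irreducible by Theorem~\ref{thm:irr}, and no two are proportional by Proposition~\ref{prop:equal}. None of them divides a binomial, by Lemma~\ref{lem:binom}(i) and Proposition~\ref{prop:mixed}. Their exponents are therefore zero. We discard all pairs with exponent zero, and suppose for a contradiction that some pairs remain.

Each remaining $\lambda_i$ is $(2)$, $(1^2)$ or $(2,1)$. Write $f_i=c_iu_i^{n_i}$ with $c_i>0$ and $u_i$ primitive, and let $q_i$ and $\varepsilon_i$ be as in \eqref{eq:split}. Put
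\[ \rho_i=c_i^{(1-q_i)/n_i}>0,\qquad o_i=\begin{cases}n_i&\text{if }\varepsilon_i=1,\\2n_i&\text{if }\varepsilon_i=-1.\end{cases} \]
The binomials which occur in \eqref{eq:split} for the $i$-th pair are the $\Phi_{q_i,u_i,\rho_i\zeta}$ with $\zeta^{n_i}=\varepsilon_i$, each of them once. Every such $\zeta$ has order dividing $o_i$, and some such $\zeta$ has order exactly $o_i$.

Choose $i$ with $o_i$ maximal, and choose $\zeta$ of order $o_i$ as above. By Proposition~\ref{prop:coprime}, the binomial $\Phi_{q_i,u_i,\rho_i\zeta}$ must also occur for some $j\ne i$. Then $q_j=q_i$, $u_j=u_i$, $\rho_j=\rho_i$ and $o_j=o_i$. If $\varepsilon_j=\varepsilon_i$, then the two pairs are equal. Otherwise $q_i=2$ and, writing $\rho=\rho_i$, $u=u_i$ and $o_i=2n$, the two pairs are
\[ \big((2),\ \rho^{-n}u^n\big)\qquad\text{and}\qquad\big((1^2),\ \rho^{-2n}u^{2n}\big). \]
Both possibilities are excluded by hypothesis.
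\end{proof}

\appendix
\section{Examples for Theorem~\ref{thm:A}}\label{sec:appendix}

\begin{example}
Applying \eqref{eq:id3} twice gives the reduced factorisation
\[ \Alt^2(E^{\otimes4})\cong\big(\Sym^2(E^{\otimes2})\otimes\Sym^2E\otimes\Alt^2E\big)^{\oplus4}. \]
The characters of distinct reduced pairs need not be coprime. For instance,
\[ s_{(2)}[p_1^3]=s_{(2)}\cdot(p_1^4-p_1^2p_2+p_2^2)\qquad\text{and}\qquad s_{(2,1)}[p_1^2]=s_{(2,1)}\cdot(p_1^3+p_3). \]
This is why the last step in the proof of Theorem~\ref{thm:indep} is needed. It also shows that $(2,1)$ must be excluded from Theorem~\ref{thm:D}.\hfill$\lozenge$
\end{example}

\begin{example}\label{ex:rank}
Let $G=\GL_2(\C)$. Hermite reciprocity gives $\Sym^2\Sym^3E\cong\Sym^3\Sym^2E$, although the pairs $((2),\Sym^3E)$ and $((3),\Sym^2E)$ are reduced and distinct. So the hypothesis on the rank cannot be removed from Theorem~\ref{thm:A}.\hfill$\lozenge$
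\end{example}

\end{document}
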